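\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
\Large
A short proof of Bagchi's restrictions on quasi-symmetric designs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bagchi showed that the order of a quasi-symmetric 2-design is constrained by the discriminant and the $p$-adic invariants of its block graph. We give a short proof of his theorem in full. After one dimension is added to the space spanned by the blocks, the centred rows of the incidence matrix lift to orthogonal vectors of equal norm. Both parts of the theorem are then read off by comparing two orthogonal bases of the enlarged space. Schur complements are not needed, and neither is the Hasse invariant of the matrix $aI+bJ$.
\end{abstract}

\section{\textbf{Introduction}}

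A \textbf{2-design} with parameters $v>k\geq 2$ and $\lambda\geq 1$ consists of $v$ points and a family of $k$-sets of points, called blocks, which covers every pair of points exactly $\lambda$ times. We write $b$ for the number of blocks and $r$ for the number of blocks through a point. The positive integer $\nu=r-\lambda$ is the \textbf{order} of the design. The two standard counting identities can be written as
\begin{equation}\label{count}
bk=rv,\qquad rk=\nu+\lambda v.
\end{equation}

The design is \textbf{symmetric} if $b=v$. It is \textbf{quasi-symmetric} if the size of the intersection of two distinct blocks takes exactly two values $\lambda_1<\lambda_2$. In the latter case $\mu=\lambda_2-\lambda_1$ is its \textbf{defect}, and joining the blocks that share $\lambda_2$ points gives its \textbf{block graph}. This graph is strongly regular \cite{GS}.

The classical restrictions on symmetric designs are due to Sch\"utzenberger \cite{Sch}, Bruck and Ryser \cite{BR}, Shrikhande \cite{S50}, and Chowla and Ryser \cite{CR}. In terms of Hilbert symbols (see Section 3) they read as follows.

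\medskip
\noindent\textbf{Theorem 1.1}

Suppose a symmetric 2-design with parameters $v,k,\lambda$ has order $\nu$. If $v$ is even, then $\nu$ is a square. If $v$ is odd, then $(\nu,(-1)^{(v-1)/2}\lambda)_p=1$ for every prime $p$.
\medskip

Bagchi \cite[Theorem 4.2]{Bagchi} found a counterpart for quasi-symmetric designs with any connected block graph. It is Theorem 4.2 below, and our purpose is to simplify its proof. Bagchi's argument develops a method of Shrikhande \cite{S53}. It completes the incidence matrix $N$ to a non-singular square matrix $M$, and identifies the Schur complement of $NN'$ in $MM'$ with a submatrix of an idempotent of the graph. It then applies a formula for Hasse invariants under Schur complementation, and another for the Hasse invariant of $aI+bJ$. The last formula (Lemma 3.6 of \cite{Bagchi}) is the longest step: it takes an explicit diagonalisation, several telescoping products and an induction. The same matrix is diagonalised in the recent account \cite{GOON} of Theorem 1.1.

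We replace all of these steps by one inner product computation, Equation (\ref{key}). It yields an orthogonal basis whose norms are already the numbers occurring in the theorem. Section 2 proves the standard spectral fact that we need. Section 3 recalls the Hilbert symbol and the Hasse invariant. The only results on quadratic forms that we quote are the basic rules for the former and the fact that the latter is well defined, which is needed even to state the theorem. Section 4 gives the proof and two short applications.

The ingredients have precedents. Gram matrices of rational eigenvectors were used in non-existence proofs for partially balanced designs by Ogawa \cite{Ogawa} and by Shrikhande, Raghavarao and Tharthare \cite{SRT}. Coster and Haemers \cite{CH} computed with orthogonal sums of rational forms to treat co-triangular block graphs, and Haemers \cite{H} obtained conditions from the kernels of singular incidence matrices. The device of adding one dimension comes from Ryser's bordered matrix proof of Theorem 1.1 \cite{Ryser}; see also \cite[Section 2.2]{NP}. Our contribution is to combine this device with the eigenspace of the block graph, centring the rows first. The centring keeps $r$, $k$ and $\lambda$ out of the norms, so they never have to be eliminated from a Hilbert symbol.

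\section{\textbf{Elementary preliminaries}}

We write $I$, $J$ and $\one$ for an identity matrix, an all-one matrix and an all-one vector. A prime denotes transposition, and $\Q^b$ carries the usual dot product.

Let $G$ be a connected, non-complete strongly regular graph on $b$ vertices, with adjacency matrix $A$. The vector $\one$ is an eigenvector of $A$, and on $\one^\perp$ the matrix $A$ has exactly two eigenvalues $\rho>\sigma$. Their multiplicities are denoted by $f$ and $g$, so that $b=f+g+1$. As in \cite{Bagchi}, we call $\rho,\sigma,f,g$ the \textbf{spectral parameters} of $G$, and call $G$ \textbf{integral} when $\rho$ and $\sigma$ are integers. For integral $G$, the eigenspace
$$W=\{x\in\Q^b : Ax=\sigma x\}$$
has dimension $g$ over $\Q$ and is orthogonal to $\one$.

The \textbf{incidence matrix} $N$ of a 2-design is the $v\times b$ zero-one matrix recording which points lie in which blocks. It satisfies
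$$N\one=r\one,\qquad N'\one=k\one,\qquad NN'=\nu I+\lambda J.$$
The following lemma and its proof are well known (see \cite{GS}, or \cite[Theorem 2.1]{Bagchi}).

\medskip
\noindent\textbf{Lemma 2.1}

If a quasi-symmetric 2-design has the connected integral block graph $G$, then $v=f+1$, $\nu=(\rho-\sigma)\mu$, and every row of $N$ is orthogonal to $W$.

\medskip
\noindent\textbf{Proof} : By (\ref{count}), the eigenvalues of $NN'$ are $rk$ (once) and $\nu$ ($v-1$ times). These are also the non-zero eigenvalues of $N'N$, and $N'N\one=rk\one$. So on $\one^\perp$ the only non-zero eigenvalue of $N'N$ is $\nu$, with multiplicity $v-1$.

On the other hand, $N'N=\mu A+(k-\lambda_1)I+\lambda_1J$. Hence its eigenvalues on $\one^\perp$ are $\mu\rho+k-\lambda_1>\mu\sigma+k-\lambda_1$, with multiplicities $f$ and $g$. They must be $\nu$ and $0$, respectively. This gives the two formulae. It also gives $Nw\cdot Nw=w\cdot N'Nw=0$, and so $Nw=0$, for all $w\in W$. $\Box$

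\section{\textbf{Hilbert symbols and orthogonal bases}}

For non-zero rationals $x,y$, we write $x\equiv y$ if $x/y$ is the square of a rational. For a prime $p$, the \textbf{Hilbert symbol} $(x,y)_p$ equals $1$ if $xX^2+yY^2=Z^2$ has a non-zero solution over the $p$-adic field $\Q_p$, and equals $-1$ otherwise. It is symmetric, depends only on the square classes of its arguments, and satisfies
$$(xy,z)_p=(x,z)_p(y,z)_p,\qquad (-y,y)_p=1$$
(see \cite[Chapter III, \S1]{Serre}). In particular $(1,y)_p=1$, and writing $xy=(-x)(-y)$ gives
\begin{equation}\label{rule}
(xy,y)_p=(-x,y)_p.
\end{equation}

Let $V$ be a finite dimensional rational vector space with a positive definite, rational valued inner product. By the \textbf{norm} of $x\in V$ we mean $x\cdot x$. The Gram--Schmidt process supplies an orthogonal basis of $V$. If its norms are $a_1,\ldots,a_n$, the \textbf{discriminant} and the \textbf{Hasse invariant} of $V$ are
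$$\delta(V)=a_1\cdots a_n \ \mbox{ (modulo squares)},\qquad \epsilon_p(V)=\prod_{i<j}(a_i,a_j)_p.$$

\noindent\textbf{Lemma 3.1}

Neither $\delta(V)$ nor $\epsilon_p(V)$ depends on the orthogonal basis chosen.
\medskip

For $\delta(V)$ this holds because a change of basis multiplies the Gram determinant by a square. For $\epsilon_p(V)$ it is \cite[Chapter IV, Theorem 5]{Serre}, applied to $V\otimes\Q_p$.

If $S$ is the Gram matrix of any basis of $V$, then the diagonal matrices $X'SX$, with $X$ rational and invertible, are the Gram matrices of the orthogonal bases of $V$. Thus $\det S\equiv\delta(V)$, and the Hasse invariant $\epsilon_p(S)$ of the matrix $S$, defined through any such diagonalisation, is $\epsilon_p(V)$.

\section{\textbf{The main result and applications}}

\noindent\textbf{Definition 4.1} (Bagchi) : Let $G$ be a connected integral strongly regular graph, and let $E$ be the matrix of the orthogonal projection of $\Q^b$ onto $W$. Take a non-singular $g\times g$ principal submatrix $E_0$ of $E$. The \textbf{discriminant} $\delta(G)$ is the square class of $\det E_0$, and the \textbf{$p$-adic invariant} $\epsilon_p(G)$ is $\epsilon_p(E_0)$.
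\medskip

Since $E=E'E$, a $g\times g$ principal submatrix of $E$ is the Gram matrix of the corresponding columns of $E$. It is non-singular exactly when these columns form a basis of the column space $W$. So $E_0$ exists, and for every choice of it,
\begin{equation}\label{GW}
\delta(G)=\delta(W),\qquad \epsilon_p(G)=\epsilon_p(W).
\end{equation}

\noindent\textbf{Theorem 4.2} (Bagchi)

Suppose that a connected integral strongly regular graph $G$, with spectral parameters $\rho,\sigma,f,g$, is the block graph of a quasi-symmetric 2-design of order $\nu$. Then
$$(a)\quad \nu^f\equiv (f+1)(f+g+1)\,\delta(G),$$
and every prime $p$ satisfies
$$(b)\quad (-1,\nu)_p^{\binom f2}(\nu,f+1)_p=(f+g+1,-f-1)_p\,\bigl(-(f+1)(f+g+1),\delta(G)\bigr)_p\,\epsilon_p(G).$$

\noindent\textbf{Proof} : We have $b=f+g+1$ and, by Lemma 2.1, $v=f+1$. Enlarge $\Q^b$ to $V=\Q^b\oplus\Q e$, where the new vector $e$ is orthogonal to $\Q^b$ and has norm $\nu/v$. The standard basis of $\Q^b$, followed by $e$, is an orthogonal basis with norms $1,\ldots,1,\nu/v$. Hence
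\begin{equation}\label{first}
\delta(V)\equiv\nu v,\qquad \epsilon_p(V)=1.
\end{equation}

The design provides a second orthogonal basis. Let $n_1,\ldots,n_v\in\Q^b$ be the rows of $N$, and put
$$u_i=n_i-\frac rb\,\one+e\qquad(1\leq i\leq v).$$
Since $n_i\cdot\one=r$ and $\one\cdot\one=b$, each $u_i$ is orthogonal to $\one$. By (\ref{count}) we have $r^2/b=rk/v=\lambda+\nu/v$, and therefore
\begin{equation}\label{key}
u_i\cdot u_j=n_i\cdot n_j-\frac{r^2}{b}+\frac{\nu}{v}=n_i\cdot n_j-\lambda=
\begin{cases}\nu&\text{if } i=j,\\ 0&\text{if } i\neq j.\end{cases}
\end{equation}
Take an orthogonal basis $w_1,\ldots,w_g$ of $W$, with norms $d_1,\ldots,d_g$. Each $w_j$ is orthogonal to $\one$, to $e$ and (by Lemma 2.1) to every $n_i$, hence also to every $u_i$. So the $v+1+g=b+1$ vectors $u_1,\ldots,u_v,\one,w_1,\ldots,w_g$ form an orthogonal basis of $V$, with norms
\begin{equation}\label{second}
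\nu,\ \underbrace{\nu,\ldots,\nu}_{f},\ b,\ d_1,\ldots,d_g.
\end{equation}
By Lemma 3.1, this list must also produce the values (\ref{first}).

Put $\delta=d_1\cdots d_g$, which represents $\delta(G)$ by (\ref{GW}). Comparing discriminants gives $\nu^{f+1}b\delta\equiv\nu v$, that is, $\nu^f\equiv vb\delta$. This is (a).

Now compare Hasse invariants. Pairing each entry of (\ref{second}) with the entries after it, and using (\ref{GW}) for the pairs among the $d_j$, we get
$$1=(\nu,\nu^fb\delta)_p\;(\nu,\nu)_p^{\binom f2}\;(\nu^f,b\delta)_p\;(b,\delta)_p\;\epsilon_p(G).$$
By (a) and (\ref{rule}), the first three symbols are
\begin{gather*}
(\nu,\nu^fb\delta)_p=(\nu,v)_p,\qquad (\nu,\nu)_p=(-1,\nu)_p,\\
(\nu^f,b\delta)_p=(vb\delta,b\delta)_p=(-v,b\delta)_p=(b,-v)_p(-v,\delta)_p.
\end{gather*}
Hence
$$1=(\nu,v)_p\,(-1,\nu)_p^{\binom f2}\,(b,-v)_p\,(-vb,\delta)_p\,\epsilon_p(G).$$
Every factor is $\pm1$, so this is (b). $\Box$

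\medskip
\noindent\textbf{Remark.} Quasi-symmetry entered only through Lemma 2.1. For an arbitrary 2-design, $NN'$ is non-singular, so the rational kernel of $N$ has dimension $b-v$. This kernel is orthogonal to the rows $n_i$, and so to $\one=\frac1k\sum_i n_i$. The same proof therefore gives (a) and (b) for every 2-design, with $f=v-1$, $g=b-v$, and the invariants of $\ker N$ in place of those of $G$.

\medskip
\noindent\textbf{Application 1 : Symmetric 2-designs.} Here $b=v$ and $\ker N=0$, so both invariants of the kernel equal $1$. By the remark, (a) says that $\nu^{v-1}$ is a square, which settles the case of even $v$ in Theorem 1.1. For odd $v$, the numbers $\binom{v-1}{2}$ and $\frac{v-1}{2}$ have the same parity, so (b) says that $(\nu,(-1)^{(v-1)/2}v)_p=1$. Also $\nu+\lambda v=k^2$ by (\ref{count}), so $(\nu,\lambda v)_p=1$ by the definition of the symbol. Multiplying these two symbols gives the rest of Theorem 1.1.

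\medskip
\noindent\textbf{Application 2 : Designs with a common block graph.} Once one design with block graph $G$ is known, the invariants of $G$ can be eliminated. This is the principle behind Corollaries 4.6 and 4.7 of \cite{Bagchi}.

\medskip
\noindent\textbf{Corollary 4.3}

Suppose two quasi-symmetric 2-designs, of defects $\mu_1$ and $\mu_2$, have the same connected integral block graph. Then $(\mu_1\mu_2)^f$ is a square, and
$$\bigl(\mu_1\mu_2,\,(-1)^{\binom f2}(f+1)\bigr)_p=1\quad\mbox{for every prime } p.$$

\noindent\textbf{Proof} : By Lemma 2.1, the two orders satisfy $\nu_1\nu_2\equiv\mu_1\mu_2$. In each part of Theorem 4.2, the left side is multiplicative in $\nu$ and the right side depends only on the graph. Multiplying the relations for $\nu_1$ and $\nu_2$ gives the result. $\Box$

\end{document}
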